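# Essentially finite $G$-bundles on curves: density in positive characteristic and the exact closure in characteristic zero

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$, with étale fundamental group $\pi$. Let $G$ be a connected reductive group of rank $r$. For $d\in\pi_1(G)$, let $\mathrm{Bun}_G^d$ be the stack of $G$-bundles of degree $d$, and let $M_G^d$ be the moduli space of semistable ones.

A $G$-bundle is *essentially finite* if it reduces to a finite subgroup scheme of $G$. It has *finite étale monodromy* if it is the bundle $E_\rho$ attached to a homomorphism $\rho:\pi\to G(k)$ with open kernel. In characteristic zero the two notions agree. Let $M_G^{\mathrm{ef},d}\subset M_G^d(k)$ be the set of classes of essentially finite bundles.

### Known results

Ghiasabadi and Reppen [GR] showed that essentially finite bundles are semistable of torsion degree. They asked, for arbitrary $G$ and $k$, whether $M_G^{\mathrm{ef},0}$ is dense in $M_G^0$. They proved that it is if $g\le1$ or $G$ is a torus. For $g\ge2$ the best results I know are the following.

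* **Characteristic zero.** Density fails in semisimple rank one [GR] and for $\mathrm{GL}_n$, $n\geq 2$ (Weißmann [We]). Olsson, Reppen and Tajakka [ORT] proved $\dim\overline{M_G^{\mathrm{ef},0}}\le gr$. So density fails whenever $G$ is not a torus.
* **Characteristic $p$.** Density holds in degree zero for $\mathrm{GL}_n$ and $\mathrm{SL}_n$ (Ducrohet and Mehta [DuM]), and hence for $\mathrm{PGL}_n$ [GR].

### New results

**Theorem A.** *Let $\operatorname{char}k=p>0$ and $g\ge2$. Let $G$ be any connected reductive group and let $d\in\pi_1(G)$ be torsion.*

1. *If the order of $d$ is prime to $p$, the bundles with finite étale monodromy are dense in $\mathrm{Bun}_G^d$, hence in $M_G^d$. If $p$ divides the order of $d$, there are no such bundles of degree $d$.*
2. *If $p$ is odd, the essentially finite bundles are dense in $\mathrm{Bun}_G^d$, hence in $M_G^d$, whatever the order of $d$.*

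Part 1 has no restriction on $p$, $G$ or the curve. With the results above, it completes the answer to the question of [GR].

**Corollary.** *$M_G^{\mathrm{ef},0}$ is dense in $M_G^0$ if and only if $\operatorname{char}k>0$, or $g\le1$, or $G$ is a torus.*

Fix a maximal torus $T$ and simple roots $\Delta$. A lift to $X_*(T)$ of a torsion class $d$ has the form $\tilde d=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\in\mathbb Q$. The set
$$I_d=\{\alpha\in\Delta: c_\alpha\notin\mathbb Z\}$$
depends only on $d$.

**Theorem B.** *Let $\operatorname{char}k=0$ and $g\ge1$, and let $d\in\pi_1(G)$ be torsion.*

1. *$M_G^{\mathrm{ef},d}$ is nonempty, and*
$$\dim\overline{M_G^{\mathrm{ef},d}}=gr-|I_d|.$$
2. *There are finitely many abelian varieties $A_i$ and morphisms $u_i:A_i\to M_G^d$ with $M_G^{\mathrm{ef},d}=\bigcup_i u_i(A_{i,\mathrm{tors}})$. Its closure is $\bigcup_i u_i(A_i)$.*
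3. *The closure of any subset of $M_G^{\mathrm{ef},d}$ is a finite union of sets $u_i(a+A')$, with $a\in A_i$ torsion and $A'\subset A_i$ an abelian subvariety.*

For $d=0$, part 1 says that the bound of [ORT] is attained. For $\mathrm{PGL}_n$ the dimension is $g(n-1)-n+\gcd(n,d)$. The case $g=1$ corrects the assertion in [GR, §3] that essentially finite bundles on an elliptic curve have degree zero.

The main input to Theorem A concerns the relative Frobenius $F:X\to X'$.

**Theorem C.** *Let $\operatorname{char}k=p>0$, $g\ge2$ and $d\in\pi_1(G)$. If $p=2$, assume that the image of $d$ in $\pi_1(G^{\mathrm{ad}})$ has odd order. Then*
$$V=F^*:\mathrm{Bun}_G^d(X')\to\mathrm{Bun}_G^{pd}(X)$$
*is dominant.*

For vector bundles of degree zero this is due to Mehta and Subramanian [MS] on ordinary curves, and to de Jong and Osserman [Os, Theorem A.6] in general. For vector bundles of any degree it is stated in a preprint of Cao and Su [CS]. That statement needs an exception in characteristic two (Remark 4.3), so we prove the vector bundle case independently.

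One density question is not decided here: the case where $p=2$ and $d$ has even order.

## 2. Degrees and Levi subgroups

We use the following standard facts [Ho]. The stack $\mathrm{Bun}_G$ is smooth of dimension $(g-1)\dim G$. Its connected components are indexed by $\pi_1(G)$, functorially in $G$. Pull-back along a finite map of curves of degree $m$ multiplies degrees by $m$. If $G=\tilde G/\mu$ with $\tilde G$ semisimple and simply connected, the degree corresponds to the obstruction in $H^2(X,\mu)\cong\pi_1(G)$ to lifting to $\tilde G$.

Let $d$ be torsion. Its order is the least common denominator of the $c_\alpha$. For $I\subset\Delta$, let $L_I$ be the standard Levi subgroup with simple roots $I$, and put $L=L_{I_d}$. Choose $\tilde d$ with $c_\alpha=0$ for $\alpha\notin I_d$. Its class $d_L\in\pi_1(L)$ is torsion and maps to $d$.

This Levi subgroup and the commuting pairs below are familiar from bundles on elliptic curves [BFM, Fr].

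**Lemma 2.1.**

(a) *If $d$ is the image of a torsion element of $\pi_1(L_I)$, then $I\supset I_d$.*

(b) *$L^{\mathrm{ad}}\cong\prod_i\mathrm{PGL}_{n_i}$, and each $n_i$ divides the order of $d$.*

*Proof.* In (a), $d$ has a lift with $c_\alpha=0$ for all $\alpha\notin I$, which gives the claim.

For (b), let $\varpi_\alpha$ $(\alpha\in I_d)$ be the fundamental weights of the root system of $L$. Since $\langle\varpi_\alpha,\tilde d\rangle=c_\alpha\notin\mathbb Z$, none of them is a root. In an irreducible root system not of type A, the highest short root is a fundamental weight. So all factors have type A.

In a factor $A_{n-1}$ we have $c_j\equiv jc_1$ and $nc_1\equiv0$ modulo $\mathbb Z$. As $c_1,\dots,c_{n-1}$ are not integers, $c_1$ has denominator exactly $n$. ∎

**Lemma 2.2.** *Suppose $g\ge1$ and the order of $d$ is invertible in $k$. There is $\rho:\pi\to L(k)$ such that the $L$-bundle $E_\rho$ has degree $d_L$, and $\rho(\pi)$ is a finite abelian group of order invertible in $k$ which normalizes $T$.*

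*Proof.* Write $L^{\mathrm{der}}=(\prod\mathrm{SL}_{n_i})/\mu$. By Lemma 2.1 the $n_i$ are invertible in $k$. Since $\pi_1(L^{\mathrm{der}})=\pi_1(L)_{\mathrm{tors}}$, it suffices to realize every obstruction class in $H^2(X,\mu)$.

Let $\zeta=(\zeta_i)\in\mu(k)$. In the $i$-th factor, take scalar multiples of determinant one of $\operatorname{diag}(1,\zeta_i,\dots,\zeta_i^{n_i-1})$ and of a cyclic permutation matrix. This gives $x,y\in\prod\mathrm{SL}_{n_i}(k)$ with $yx=\zeta xy$, both normalizing the diagonal torus.

There is an integer $N$, invertible in $k$ and independent of $\zeta$, which kills $x$, $y$ and $\mu$. The map $(i,j)\mapsto x^iy^j$ induces a homomorphism $(\mathbb Z/N)^2\to L^{\mathrm{der}}$. The corresponding central extension by $\mu$ has cocycle $((i,j),(i',j'))\mapsto\zeta^{ji'}$.

By Poincaré duality there are $a,b\in H^1(X,\mathbb Z/N)$ such that $b\cup a$ generates $H^2(X,\mathbb Z/N)$. The composite $\pi\xrightarrow{(a,b)}(\mathbb Z/N)^2\to L^{\mathrm{der}}$ has obstruction class $(b\cup a)\otimes\zeta$. As $\zeta$ varies, this runs through $H^2(X,\mu)$. ∎

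## 3. A local criterion for dominance

In §§3–6 we assume $\operatorname{char}k=p>0$ and $g\ge2$.

We use the following principle. It follows from the fibre dimension theorem and Chevalley's theorem on smooth charts.

> **(D)** A morphism between smooth connected algebraic stacks of the same dimension is dominant if and only if some fibre has dimension zero at some point. In that case the fibre dimension is zero on a dense open subset of the source, and the image of every nonempty open set contains a nonempty open set.

Put $B=B_X=F_*\mathcal O_X/\mathcal O_{X'}$. Its formation commutes with étale pull-back. Call a vector bundle $W$ on $X'$ *ordinary* if $H^0(B\otimes W)=0$. This is an open condition. It is equivalent to:
$$H^0(W)\to H^0(F^*W)\text{ is bijective, and }H^1(W)\to H^1(F^*W)\text{ is injective.}\tag{1}$$
Raynaud [R1, Théorème 4.1.1] proved that on every curve a general line bundle of degree zero is ordinary.

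For a $G$-bundle $E$ on $X'$, let $\Phi_E$ be the fibre of $V$ over $F^*E$. It classifies pairs $(\mathcal E,\iota:F^*\mathcal E\cong F^*E)$. It is an algebraic space, since $F$ is faithfully flat. Call $E$ *isolated* if $(E,\mathrm{id})$ is an isolated point of $\Phi_E$.

By (D), $V$ is dominant in degree $d$ if and only if some bundle of degree $d$ is isolated. In that case a general one is isolated.

**Lemma 3.1.** *Let $\bar d$ be the image of $d$ in $\pi_1(G^{\mathrm{ad}})$. The map $\mathrm{Bun}_G^d\to\mathrm{Bun}_{G^{\mathrm{ad}}}^{\bar d}$ is dominant. If $V$ is dominant for $(G^{\mathrm{ad}},\bar d)$, it is dominant for $(G,d)$.*

*Proof.* Consider the central isogeny $G\to G_1=G^{\mathrm{ad}}\times G/G^{\mathrm{der}}$, with kernel $\mu$, and the induced map $q:\mathrm{Bun}_G^d\to\mathrm{Bun}_{G_1}^{d_1}$. Its nonempty geometric fibres are isomorphic to $\mathrm{Bun}_\mu$, which has finitely many points and finite stabilizers. So $q$ is dominant by (D). This gives the first assertion.

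For a torus, $V$ is surjective on each component, since $F^*$ is an isogeny of Jacobians. So under the hypothesis $q\circ V_G=V_{G_1}\circ q$ is dominant. Thus the closure of the image of $V_G$ dominates $\mathrm{Bun}_{G_1}^{pd_1}$. As the fibres of $q$ have finite stabilizers, this closure has dimension at least $\dim\mathrm{Bun}_{G_1}=\dim\mathrm{Bun}_G$. ∎

**Lemma 3.2.**

(a) *A vector bundle $E$ with $\mathcal End\,E$ ordinary is isolated.*

(b) *Let $L\subset G$ be a Levi subgroup, and let $E$ be an isolated $L$-bundle with $(\mathfrak g/\mathfrak l)_E$ ordinary. Then the induced $G$-bundle $E_G$ is isolated.*

*Proof.* (a) Let $(\mathcal E,\iota)$ be a first-order deformation of $(E,\mathrm{id})$. By the $H^1$ part of (1), $\mathcal E$ is the trivial deformation. By the $H^0$ part, $\iota$ comes from an automorphism of it. So the tangent space of $\Phi_E$ at this point is zero.

(b) It suffices to show that $\Phi_E\to\Phi_{E_G}$ is smooth at the base point, since smooth maps are open. Put $W=(\mathfrak g/\mathfrak l)_E$.

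Let $(\mathcal E,\iota)$ be a deformation of $(E_G,\mathrm{id})$ over an Artin local ring $A$. The reduction $F^*E$ and the isomorphism $\iota$ define a section $\tau$ of $F^*\mathcal E/L$. A lift of $(\mathcal E,\iota)$ to $\Phi_E$ is a section $s$ of the smooth morphism $\mathcal E/L\to X'_A$ with $F^*s=\tau$.

Suppose such an $s$ is given modulo an ideal of length one. The obstruction to extending it as a section lies in $H^1(W)$. Its image in $H^1(F^*W)$ vanishes because $\tau$ exists. By (1), $s$ extends. The extensions form a torsor under $H^0(W)\cong H^0(F^*W)$, so one of them pulls back to $\tau$. ∎

## 4. Vector bundles

Write $\mathrm{Bun}_n^e$ for the stack of vector bundles of rank $n$ and degree $e$, and $\omega$ for the canonical bundle.

**Proposition 4.1.** *The map $V:\mathrm{Bun}_n^e(X')\to\mathrm{Bun}_n^{pe}(X)$ is dominant, except possibly when $p=2$, $n$ is even and $e$ is odd.*

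We first find an isolated bundle on one curve of genus $g$. We then pass to all curves.

### Step 1: one curve

Let $D$ be an ordinary elliptic curve and $M$ a line bundle of degree zero on $D'$. The sequence
$$0\to M\to F_*F^*M\to B_D\otimes M\to0$$
shows that $M$ fails to be ordinary exactly when $M\not\cong\mathcal O$ and $F^*M\cong\mathcal O$. This means that $M$ has order $p$.

Differentiation embeds $B_D\otimes M$ in $F_*(\omega_D\otimes F^*M)$, and $\omega_D\otimes F^*M$ has degree zero. Hence
$$0\ne s\in H^0(B_D\otimes M)\ \Longrightarrow\ ds\text{ vanishes nowhere.}\tag{2}$$

**The family.** Let $X_0$ consist of an ordinary elliptic curve $C$ with $g-1$ ordinary elliptic tails attached at distinct points. Choose a connected étale cover $\tilde C\to C$ with group $\Sigma=\mathbb Z/n$. It exists because $C$ is ordinary, and $\Sigma$ acts by translations. Extend it by trivial covers of the tails to an étale $\Sigma$-cover $Y_0\to X_0$.

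Put $R=k[[t]]$ and $R_1=R/(t^2)$. Near each node of $X_0$, choose an étale map to $\{xy=0\}$ and lift it to an étale map to $\{xy=t\}$ over $R_1$. Away from the node, the coordinates $x$ and $y$ trivialize this deformation on the two branches. Glue it to the trivial deformation of the smooth locus.

Stable curves are unobstructed, so the result extends to a projective curve $\mathcal X/R$. Its generic fibre is smooth. Lift the cover to an étale $\Sigma$-cover $f:\mathcal Y\to\mathcal X$.

Modulo $t^2$, the curve $\mathcal Y$ has the same description: it is trivial away from the nodes, and at a node one restricts to the $x$-branch by substituting $y=t/x$. Since $t^p=0$ in $R_1$, the Frobenius twist $\mathcal Y'$ is, modulo $t^2$, the constant family $Y_0'\times\operatorname{Spec}R_1$.

**Claim.** *For each $\sigma\in\Sigma$ there is a line bundle $\Lambda$ of degree $e$ on $\mathcal Y'$ such that $M=\sigma^*\Lambda\otimes\Lambda^{-1}$ is ordinary on the generic fibre.*

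*Proof.* We will choose $\Lambda_0$ on $Y_0'$, of degree $e$ on $\tilde C'$ and degree zero on the tails. We extend it constantly modulo $t^2$, and then arbitrarily to $\mathcal Y'$. Then $M$ is constant modulo $t^2$, with reduction $M_0$. Call a component *bad* if $M_0$ has order $p$ on it.

Let $m$ be the order of $\sigma$. On $\tilde C'$ the bundle $M_0$ has order $m/\gcd(m,e)$.

* If this order is not $p$, take $\Lambda_0$ trivial on the tails. No component is bad.
* If it is $p$, then $m\ge3$ by our exclusion. On one $\sigma$-orbit of tails, the restrictions of $M_0$ can be any $m$ line bundles of degree zero with trivial product. Take $(\tau,\xi,\tau^{-1}\xi^{-1},\mathcal O,\dots,\mathcal O)$, where $\tau$ has order $p$ and $\xi^p\not\cong\mathcal O$. Take $\Lambda_0$ trivial on the other tails. Exactly two components are bad, and they meet.

Let $\mathcal B=F_*\mathcal O_{\mathcal Y}/\mathcal O_{\mathcal Y'}$. It is flat over $R$, because $\mathcal O_{Y_0'}\to F_*\mathcal O_{Y_0}$ is injective. Its special fibre is $\bigoplus_D B_D$, the sum over the components $D$ of $Y_0$. This is seen at a node from the ring $k[[x,y]]/(xy)$.

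Suppose $M$ is not ordinary on the generic fibre. Then $\mathcal B\otimes M$ has a section $s$ with nonzero reduction $s^0$. The section $s^0$ vanishes on all components that are not bad, so we are in the second case. Name the bad components $D$ and $D^*$ so that $s^0|_{D^*}\ne0$.

On $D$ minus the nodes, write $s\equiv s^0+ts^1\pmod{t^2}$. Then $s^1$ is a rational section of $B_D\otimes M_0$. At a node of $D$, let $x$ be the coordinate on $D$. In a frame of $M_0$, the section $s$ is represented by
$$\sum_{i\ge0}a_ix^i+\sum_{i\ge1}b_iy^i,\qquad a_i,b_i\in R_1.$$
Substituting $y=t/x$ shows that $s^1$ is represented by $b_1(0)x^{-1}$ plus a regular function. Here $b_1(0)$ is the value of $ds^0/dy$ at the node on the other branch. By (2) it is nonzero at $D\cap D^*$. It is zero at all other nodes of $D$.

The Cartier operator $\mathcal C$ gives a bilinear pairing $B_D\otimes B_D\to\omega_{D'}$, namely $(h_1,h_2)\mapsto\mathcal C(h_1\,dh_2)$; see [R1, §4]. The operator $\mathcal C$ preserves residues. Since $D$ is bad, there is a nonzero $u\in H^0(B_D\otimes M_0^{-1})$.

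The rational differential $\mathcal C(s^1du)$ on $D'$ is regular away from the point $D\cap D^*$. Its residue there is $b_1(0)\,(du/dx)(0)$, which is nonzero by (2). This contradicts the residue theorem. ∎

Now pass to the geometric generic fibre $Y$ of $\mathcal Y$. Since $\operatorname{Pic}^e(Y')$ is irreducible, a general $\Lambda$ satisfies the Claim for all $\sigma$ at once. The bundle $E=f'_*\Lambda$ has rank $n$ and degree $e$, and
$$B\otimes\mathcal End\,E\cong\bigoplus_{\sigma\in\Sigma}f'_*\bigl(B_Y\otimes\sigma^*\Lambda\otimes\Lambda^{-1}\bigr).$$
So $\mathcal End\,E$ is ordinary, and $E$ is isolated by Lemma 3.2(a).

### Step 2: the generic bundle has no nilpotent Higgs field

We show that the generic bundle in $\mathrm{Bun}_n^{pe}(X)$ admits no nonzero nilpotent $\theta:\mathcal E\to\mathcal E\otimes\omega$, over any field extension. This is Laumon's theorem [La]. We recall an argument valid in every characteristic.

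Fix the ranks of the subbundles $\ker\theta^i$. They determine a parabolic subalgebra $\mathfrak p\subset\mathfrak{gl}_n$ with nilradical $\mathfrak n$. Let $\mathcal Z$ be the stack of flagged bundles with a nonzero $\theta\in H^0(\mathfrak n_{\mathcal E}\otimes\omega)$ whose iterated kernels are the given flag. Its deformations are governed by the complex
$$\mathfrak p_{\mathcal E}\xrightarrow{\ \operatorname{ad}\theta\ }\mathfrak n_{\mathcal E}\otimes\omega .$$

This map is generically surjective, because the centralizer of such a nilpotent matrix has dimension $\dim\mathfrak p-\dim\mathfrak n$. So $\mathbb H^2=0$. By Serre duality, $\mathcal Z$ is smooth of dimension
$$\chi(\mathfrak n_{\mathcal E}\otimes\omega)-\chi(\mathfrak p_{\mathcal E})=-\chi(\mathcal End\,\mathcal E)=n^2(g-1).$$
The map $\mathcal Z\to\mathrm{Bun}_n$ is representable. Scaling $\theta$ shows that its fibres have positive dimension at every point. By (D), its image misses the generic point.

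### Step 3: all curves

Let $H$ be the $k$-scheme of tricanonically embedded smooth curves of genus $g$. It is smooth and irreducible [DeM]. Let $\mathcal N$ be the relative stack $\mathrm{Bun}_n^{pe}$ of the universal curve, and $\mathcal N'$ the relative stack $\mathrm{Bun}_n^e$ of its Frobenius twist over $H$. These are smooth and connected of the same dimension. By Step 1 and (D), $V:\mathcal N'\to\mathcal N$ is dominant.

Let $\eta$ be the generic point of the fibre $\mathrm{Bun}_n^{pe}(X)\subset\mathcal N$. It is a specialization of the generic point of $\mathcal N$. So there are a discrete valuation ring $O$ and a map $\operatorname{Spec}O\to\mathcal N$ whose closed point goes to $\eta$ and whose generic point lifts to $\mathcal N'$. We obtain a bundle $\mathcal E$ on a smooth curve over $O$, with a connection $\nabla$ of zero $p$-curvature on the generic fibre.

We use the usual degeneration of connections to Higgs fields (cf. [LP]). Let $\varpi$ be a uniformizer. Let $a\ge0$ be minimal such that $\varpi^a\nabla$ maps $\mathcal E$ into $\mathcal E\otimes\omega$.

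If $a>0$, the reduction $\theta$ of $\varpi^a\nabla$ is a nonzero Higgs field on the special fibre. For a local étale coordinate $x$ we have $(\nabla_{\partial/\partial x})^p=0$, so $\theta^p=0$. This contradicts Step 2.

Hence $a=0$, and $\nabla$ extends with zero $p$-curvature. By Cartier descent [Ka, Theorem 5.1], the special fibre of $\mathcal E$ is a Frobenius pull-back. So $\eta$ is in the image of $V$. This proves Proposition 4.1. ∎

The next lemma is needed only for $E_6$ in characteristic three. Its proof adapts Raynaud's argument for line bundles.

**Lemma 4.2.** *If $p$ is odd, then $\mathcal Hom(E_1,E_2)$ is ordinary for a general pair $(E_1,E_2)\in\mathrm{Bun}_n^e(X')^2$.*

*Proof.* By Proposition 4.1 there is a stable isolated $E$ with $F^*E$ stable. Its universal deformation $\mathcal E$ is defined over a power series ring $A$ in $N=n^2(g-1)+1$ variables.

Since $E$ and $F^*E$ are simple, minimal complexes for $R\mathrm{Hom}(E,\mathcal E)$ and $R\mathrm{Hom}(F^*E,F^*\mathcal E)$ have the form
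$$A\xrightarrow{x}A^N\qquad\text{and}\qquad A\xrightarrow{y}A^N,$$
with entries in the maximal ideal. Pull-back is represented by a chain map $(v,Q)$. Here $v$ is a unit, since the identity pulls back to the identity. We normalize $v=1$, so that $y=Qx$.

Over $A/(y)$, the identity of $F^*E$ extends to an isomorphism $F^*E\cong F^*\mathcal E$. This gives a map $\operatorname{Spec}A/(y)\to\Phi_E$. As $E$ is isolated, $\mathcal E$ is the trivial deformation over $(A/(y))_{\mathrm{red}}$. By universality this ring is $k$.

So $y$ is a system of parameters, and hence so is $x$. For two such regular sequences, the Northcott–Wiebe formula [BH, Corollary 2.3.10] gives
$$(y):(x)=(y)+(\det Q).$$
The left side is strictly larger than $(y)$, because $A/(y)$ has nonzero socle. So $\det Q\ne0$. The chain map is therefore an isomorphism over the fraction field of $A$, and (1) holds there. The lemma follows by openness. ∎

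**Remark 4.3 (an exception at $p=2$ is necessary).** *If $p=2$, $X$ is ordinary and $e$ is odd, then $V$ is not dominant on $\mathrm{Bun}_2^e$.*

To see this, use the absolute Frobenius. Then $B$ is a line bundle on $X$ with $B^2\cong\omega$ [R1, §4] and $H^0(B)=0$. Let $E$ have rank two and degree $e$. Lift $X$, $E$ and the square root $B$ of $\omega$ to characteristic zero. The last is possible because squaring is finite and flat on the Picard scheme.

In characteristic zero, the parity of $h^0(\mathcal End\,E\otimes B)$ is a deformation invariant [Mu]. Computing it on a sum of line bundles shows that it equals the parity of $e$. By semicontinuity, $H^0(\mathcal End\,E\otimes B)\ne0$ on $X$.

In characteristic two, $\mathcal End\,E$ has a filtration with quotients $\mathcal O$, $F^*E\otimes(\det E)^{-1}$ and $\mathcal O$. So $\mathcal E=F^*E$ satisfies $H^0(\mathcal E\otimes N)\ne0$ for some $N$ with $N^2\cong\omega\otimes(\det\mathcal E)^{-1}$. This is a closed condition on $\mathcal E$. It fails for $\Lambda\otimes(\xi\oplus\xi^{-1})$ with $\deg\Lambda=e$ and $\xi$ general of degree zero.

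## 5. Proof of Theorem C

By Lemma 3.1, and by treating the factors separately, we may assume that $G$ is simple and adjoint.

Suppose $G=\mathrm{PGL}_n$, and lift $d$ to $e\in\mathbb Z$. If $p=2$ and $n$ is even, then $e$ is even, because $d$ has odd order. So Proposition 4.1 applies. Since $\mathrm{Bun}_n^{pe}\to\mathrm{Bun}_{\mathrm{PGL}_n}^{pd}$ is dominant, the theorem holds for $G$.

For the other types, $|\pi_1(G)|\le4$, and the value $3$ occurs only for $E_6$. So one of the following holds:

* **(i)** the order of $d$ is prime to $p$;
* **(ii)** $G$ has type $E_6$, $p=3$ and $d\ne0$.

Take $L$ and $d_L$ as in §2. If $p=2$, all the $n_i$ of Lemma 2.1 are odd. So by the type A case and Lemma 3.1, a general $E\in\mathrm{Bun}_L^{d_L}(X')$ is isolated. By Lemma 3.2(b), it remains to show that $(\mathfrak g/\mathfrak l)_E$ is ordinary for general $E$.

Let $Z$ be the maximal central torus of $L$. Decompose $\mathfrak g/\mathfrak l=\bigoplus_\chi W_\chi$ under $Z$. All the characters $\chi$ that occur are nontrivial. So twisting $E$ by a $Z$-bundle of degree zero tensors $(W_\chi)_E$ with an arbitrary line bundle of degree zero. By openness and irreducibility, it suffices to prove:

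> For each $\chi$ there is an $E$ of degree $d_L$ such that some degree zero twist of $(W_\chi)_E$ is ordinary.

**Case (i).** Take the bundle $E_\rho$ of Lemma 2.2 on $X'$. Its monodromy group is abelian of order prime to $p$. So $(W_\chi)_{E_\rho}$ is a sum of line bundles of degree zero. A general twist is ordinary by Raynaud's theorem.

**Case (ii).** In Bourbaki's numbering, $I_d=\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$, so $L^{\mathrm{ad}}=\mathrm{PGL}_3\times\mathrm{PGL}_3$. The $W_\chi$ are indexed by the coefficients of $(\alpha_2,\alpha_4)$ in a root. All the bundles $(W_\chi)_E$ have degree zero, since $d_L$ is torsion.

For $\pm(1,0)$, $\pm(1,3)$ and $\pm(2,3)$, the space $W_\chi$ is a line. Raynaud's theorem applies.

For $\pm(0,1)$, $\pm(1,1)$ and $\pm(1,2)$, it has dimension nine. Its weights under $\mathrm{SL}_3\times\mathrm{SL}_3$ are those of a tensor product of a standard or dual standard representation of each factor. They form a single Weyl orbit, so $W_\chi$ is irreducible and is that tensor product. Hence $(W_\chi)_E\cong\mathcal Hom(E_1,E_2)$, where $E_1,E_2$ are rank three bundles lifting the two $\mathrm{PGL}_3$-bundles of $E$ or their duals. They have equal degrees.

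By Lemma 3.1, for general $E$ the pair $(\mathbb PE_1,\mathbb PE_2)$ is general in its component. By Lemma 4.2, some degree zero twist of $\mathcal Hom(E_1,E_2)$ is ordinary. ∎

## 6. Proof of Theorem A

We pass from dominance to density by the strategy of [DuM]. It uses the following theorem of Hrushovski, in the form proved in [Va, Theorem 0.1].

> Let $U$ and $C$ be irreducible schemes of finite type over $\overline{\mathbb F}_p$. Suppose $U$ is defined over $\mathbb F_q$, with Frobenius endomorphism $\phi_U$. If both components of a morphism $C\to U\times U$ are dominant, then its image meets the graph of $\phi_U^m$ for all large $m$.

Let $d$ have order prime to $p$, and let $\mathcal U\subset\mathrm{Bun}_G^d$ be open and nonempty. Choose a smooth morphism $U\to\mathcal U$ from an irreducible affine variety, given by a bundle $\mathcal E$ on $X\times U$. We must find a bundle in $\mathcal U$ with finite étale monodromy.

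**The case $k=\overline{\mathbb F}_p$.** Give $G$ its split $\mathbb F_p$-structure. Choose $q$ such that $X$, $U$ and $\mathcal E$ are defined over $\mathbb F_q$ and $qd=d$. The $q$-Frobenius endomorphism $\phi_X$ is a composite of relative Frobenius maps. By Theorem C, $\phi_X^*$ is a dominant endomorphism of $\mathrm{Bun}_G^d$.

Consider the scheme of triples $(u,v,\ \phi_X^*\mathcal E_u\cong\mathcal E_v)$. It is of finite type over $U\times U$ and is defined over $\mathbb F_q$. The maps $u\mapsto\phi_X^*\mathcal E_u$ and $v\mapsto\mathcal E_v$ both send the generic point of $U$ to that of $\mathrm{Bun}_G^d$. So some irreducible component of this scheme dominates both factors.

Hrushovski's theorem gives $u\in U(k)$ and $m$ with $\phi_X^*\mathcal E_u\cong\mathcal E_{\phi_U^m(u)}$. The relation $\phi_X^*\mathcal E_u\cong\mathcal E_v$ is preserved by $\phi_U\times\phi_U$. Hence
$$(\phi_X^j)^*\mathcal E_u\cong\mathcal E_{\phi_U^{mj}(u)}\quad\text{for all }j\ge1.$$
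Choose $j$ such that $u$ is rational over $\mathbb F_{q^j}$. Then $E=\mathcal E_u$ is defined over $\mathbb F_{q^j}$, and $(\phi_X^j)^*E\cong E$.

We conclude as in Lange and Stuhler [LS]. Compose the Frobenius map $E\to(\phi_X^j)^*E$ with this isomorphism. We get an $X$-morphism $\psi:E\to E$ with $\psi(zh)=\psi(z)\phi_G^j(h)$ for $h\in G$. In an étale local trivialization, its fixed locus is a pull-back of the Lang covering $h\mapsto h\,\phi_G^j(h)^{-1}$. So the fixed locus is a reduction of $E$ to $G(\mathbb F_{q^j})$.

**Arbitrary $k$.** Spread out $X$, $U$ and $\mathcal E$ over $S=\operatorname{Spec}A$, where $A\subset k$ is a finitely generated $\overline{\mathbb F}_p$-algebra. We may assume that $U_S$ is integral and surjects onto $S$, and that $U_S\to\mathrm{Bun}_G(X_S/S)$ is smooth. Its image $\mathcal U_S$ is open. It consists of bundles of degree $d$, since the degree is locally constant in families.

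Let $s\in S$ be a closed point. By the first case, there are a finite group $\Gamma\subset G(\overline{\mathbb F}_p)$ and a $\Gamma$-torsor on $X_s$ whose induced $G$-bundle lies in $\mathcal U_S$. Finite étale covers of $X_s$ extend over the henselization of $S$ at $s$. So the torsor extends over an étale neighbourhood $S_1$ of $s$.

After shrinking $S_1$, the induced family of $G$-bundles lies in $\mathcal U_S$. The geometric generic point $\operatorname{Spec}k\to S$ lifts to $S_1$. This gives a bundle in $\mathcal U$ with a reduction to $\Gamma$.

**Non-existence.** Let $E_\rho$ have degree $d$, and let $P$ be a Sylow $p$-subgroup of $\rho(\pi)$. The subgroup $\rho^{-1}(P)$ defines a connected étale cover of degree $m$ prime to $p$. The group $P$ is unipotent, so it lies in the unipotent radical of a Borel subgroup [Hu, §30.4]. Hence the pull-back of $E_\rho$ has degree zero, that is, $md=0$. This completes part 1.

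**Part 2.** Choose $a$ such that $p^ad$ has order prime to $p$. Let $F^a:X_a\to X$ be the $a$-fold relative Frobenius with target $X$. By Theorem C, $(F^a)^*:\mathrm{Bun}_G^d(X)\to\mathrm{Bun}_G^{p^ad}(X_a)$ is dominant.

By (D) and part 1, every nonempty open subset of $\mathrm{Bun}_G^d(X)$ contains a bundle $E$ such that $(F^a)^*E$ has finite étale monodromy. Such an $E$ is trivialized by a finite surjective morphism. A $G$-bundle trivialized by a proper surjective morphism is essentially finite, by [GR, Theorem 1.2], which rests on [BdS]. ∎

## 7. Proof of Theorem B

Now let $\operatorname{char}k=0$ and $g\ge1$. All homomorphisms and cocycles on $\pi$ are continuous for the discrete topology on the target.

The following lemma is due to [ORT]. We include a short proof.

**Lemma 7.1.** *There are finitely many closed subgroups $H\subset G$, with $H^\circ$ a torus, such that every finite subgroup of $G$ is conjugate into one of them.*

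*Proof.* Let $\Gamma\subset G(k)$ be finite. All bounds below depend only on $G$. By Jordan's theorem, $\Gamma$ has an abelian normal subgroup $A$ of bounded index. Being diagonalizable in a faithful representation, $A$ has a bounded number of generators.

After conjugation, $A$ normalizes $T$ (Borel–Serre; see [SS, II.5.16]). Let $w$ be the order of the Weyl group. The subgroup $A^w$ of $w$-th powers lies in $T$, and is normal of bounded index in $\Gamma$.

The group $C=Z_G(A^w)^\circ$ is generated by $T$ and root subgroups, so it belongs to a finite list. Moreover $A^w\subset Z(C)$. Hence $\Gamma$ normalizes the torus $S=Z(C)^\circ$, and its image in $N_G(S)/S$ has bounded order.

In characteristic zero, a linear algebraic group has finitely many conjugacy classes of subgroups of a given finite order. Take for the groups $H$ the preimages in $N_G(S)$ of representatives of these classes. ∎

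### Families parametrized by abelian varieties

Let $\rho:\pi\to G(k)$ be such that $E_\rho$ has degree $d$. Let $S\subset G$ be a torus normalized by $\rho(\pi)$, with Lie algebra $\mathfrak s$. Twisting $S$ by $\rho$ gives a torus $\mathcal S\subset\underline{\mathrm{Aut}}(E_\rho)$ over $X$. An $\mathcal S$-torsor $P$ gives a $G$-bundle $P*E_\rho=P\times^{\mathcal S}E_\rho$.

Let $\Gamma$ be the image of $\pi$ in $\operatorname{Aut}S$, let $m=|\Gamma|$, and let $f:Y\to X$ be the corresponding $\Gamma$-cover. Then $f^*\mathcal S=S\times Y$. The norm $N:H^1(Y,S)\to H^1(X,\mathcal S)$ is defined in families, and
$$Nf^*=m,\qquad f^*N=\nu:=\sum_{\gamma\in\Gamma}\gamma.$$

The abelian variety $A=X_*(S)\otimes\operatorname{Jac}(Y)$ parametrizes $S$-bundles of degree zero on $Y$, and $\nu$ is an endomorphism of it. A Poincaré bundle gives a family
$$E_a=N(a)*E_\rho,\qquad a\in A,$$
of $G$-bundles of degree $d$.

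Let $h:Y_1\to Y$ be the cover defined by $\ker\rho$. On $Y_1$, the bundle $E_a$ is induced from the degree zero $S$-bundle $h^*\nu(a)$. So $E_a$ is semistable, and it is essentially finite if $a$ is torsion. We obtain a morphism $u=u_{\rho,S}:A\to M_G^d$.

**Lemma 7.2.** $\dim u(A)=(g-1)\dim S+\dim\mathfrak s^{\rho(\pi)}$.

*Proof.* The kernel of $f^*:H^1(X,\mathcal S)\to H^1(Y,S)$ is the finite group $H^1(\Gamma,S(k))$. So $u$ takes finitely many values on each fibre of $\nu$.

Conversely, fix a faithful representation of $G$. In characteristic zero, a semistable $G$-bundle of torsion degree has semistable associated vector bundles of degree zero. So the point $u(a)$ determines the S-equivalence class of the associated vector bundle on $Y_1$.

That bundle is the sum of the line bundles $\chi(h^*\nu(a))$, where $\chi$ runs over the weights of $S$. These line bundles are therefore determined up to order. The weights generate $X^*(S)$, and $h^*$ has finite kernel. So $\nu$ takes finitely many values on each fibre of $u$.

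It follows that
$$\dim u(A)=\dim\nu(A)=\dim\bigl(\mathfrak s\otimes H^1(Y,\mathcal O)\bigr)^\Gamma=h^1(X,\operatorname{Lie}\mathcal S).$$
The bundle $\operatorname{Lie}\mathcal S$ has degree zero, and its space of sections is $\mathfrak s^{\rho(\pi)}$. Riemann–Roch gives the formula. ∎

### Proof of part 2

By Lemma 7.1, it suffices to treat homomorphisms $\pi\to H(k)$ for a single $H$. Put $S=H^\circ$. Since $\pi$ is topologically finitely generated, there are finitely many homomorphisms $\pi\to H/S$. Fix one which has a lift $\rho_0$. It determines $\mathcal S$, $Y$, $m$ and $A$.

The other lifts are the $c\rho_0$, where $c$ is a cocycle with values in $S(k)$. We have $E_{c\rho_0}=P_c*E_{\rho_0}$, where $c\mapsto P_c$ is the natural homomorphism from $\mathsf H=H^1(\pi,S(k))$ to $H^1(X,\mathcal S)$.

The group $\mathsf H$ is torsion, since $\pi$ is profinite. By the Kummer sequence,
$$\mathsf H/m\mathsf H\hookrightarrow H^2(\pi,S[m])\hookrightarrow H^2_{\text{ét}}(X,\mathcal S[m]),$$
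and the last group is finite. Choose cocycles $c_1,\dots,c_l$ representing $\mathsf H/m\mathsf H$, and put $\rho_j=c_j\rho_0$. If $[c]=[c_j]+m[c']$, then
$$E_{c\rho_0}\cong P_{mc'}*E_{\rho_j}\cong N(f^*P_{c'})*E_{\rho_j}.$$
Here $f^*P_{c'}$ is a torsion point of $A$.

So every point of $M_G^{\mathrm{ef},d}$ is the image of a torsion point under one of finitely many maps $u_{\rho_j,S}$. We saw above that all such images are essentially finite. The statement on the closure follows because $A$ is proper and its torsion points are dense.

### Proof of part 3

Let $\Sigma\subset M_G^{\mathrm{ef},d}$, and put $\Sigma_i=u_i^{-1}(\Sigma)\cap A_{i,\mathrm{tors}}$. By part 2 and properness, $\overline\Sigma=\bigcup_i u_i(\overline{\Sigma_i})$. By the Manin–Mumford theorem of Raynaud [R2], the closure of a set of torsion points is a finite union of torsion translates of abelian subvarieties.

### Proof of part 1

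By part 2 and Lemma 7.2, $\dim\overline{M_G^{\mathrm{ef},d}}$ is the maximum of
$$(g-1)\dim S+\dim\mathfrak s^{\rho(\pi)}$$
over all pairs $(\rho,S)$ as above.

Given such a pair, let $S_0\subset S$ be the largest subtorus centralized by $\rho(\pi)$. Its Lie algebra is $\mathfrak s^{\rho(\pi)}$. Then $\rho$ takes values in the Levi subgroup $Z_G(S_0)$, which is conjugate to some $L_I$. The resulting $L_I$-bundle is trivialized by a finite cover, so its degree is a torsion element of $\pi_1(L_I)$ mapping to $d$. By Lemma 2.1(a),
$$\dim S_0\le r-|I|\le r-|I_d|.$$
Since $\dim S\le r$, the maximum is at most $gr-|I_d|$.

Finally, take $\rho$ from Lemma 2.2 and $S=T$. In particular, $M_G^{\mathrm{ef},d}$ is nonempty. The group $\rho(\pi)$ centralizes the centre of $L$, which has dimension $r-|I_d|$. So the value $gr-|I_d|$ is attained. ∎
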